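\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\P{\mathcal P}
\def\e{\varepsilon}
\def\one{\mathbf 1}

\begin{document}

\title[Decision Problems for Combable Groups]
{Miller's groups and decision problems\\ for combable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of Bridson's theorems that the conjugacy
and isomorphism problems are unsolvable for combable groups. The examples
are Miller's free-by-free groups, which we comb directly.
\end{abstract}

\maketitle

\centerline{\large Introduction}
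\smallskip

Combable groups are defined by keeping the geometric half of the definition
of an automatic group \cite{ep+} and discarding the automata. Regard each
word in a finite generating set for a group $\G$ as a unit-speed path in the
Cayley graph, starting at $1$ and remaining stationary once it reaches its
end. One calls $\G$ {\em combable} if there are words $\sigma_g$
representing the elements $g\in\G$, and a constant $k$, such that
$$
d(\sigma_g(\tau),\sigma_{gs}(\tau))\le k
$$
for all $g\in\G$, all generators $s$ and all times $\tau\ge0$. This
synchronous fellow-traveller condition is enough to solve the word problem.
Bridson \cite{mb-dec} showed that it is not enough for either of Dehn's
other two problems.

\begin{thmA}\label{thmA}
Some combable group has an unsolvable conjugacy problem.
\end{thmA}

\begin{thmA}\label{thmB}
There is a recursive sequence of finite presentations of combable groups
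$\G_1,\G_2,\dots$, with a fixed generating set and a fixed number of
relators, such that no algorithm decides for which $n$ one has
$\G_n\cong\G_1$.
\end{thmA}

The examples in \cite{mb-dec} are doubles of direct products, and their
combability is imported from a separate paper \cite{mb-cmh}. The analysis of
these doubles uses the conjugacy theorem for amalgams, property FA, the
Kurosh subgroup theorem, and Grunewald's theorem on fibre products that are
not finitely presentable.

The proofs given here need none of these. Beyond the theorems of
Novikov--Boone and Adian--Rabin, we use only basic facts about free groups.
We work with the free-by-free group $\G$ that Miller \cite{cfm-thesis}
attached to a finite presentation of a group $Q$. To comb $\G$, one follows
its obvious normal form, slowing down by a factor of $3$ at each occurrence
of a distinguished letter. Theorem \ref{thmA} then takes a few lines. For
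Theorem \ref{thmB}, consider the operation of killing the centralizers of
all non-trivial normal subgroups of a group. Applying it twice to $\G$
returns $Q$.

Much of the raw material is known. Miller used his groups to prove the
analogues of both theorems for free-by-free groups. These groups are
{\em asynchronously} automatic; see \cite{bgss} and
\cite[Section 7]{cfm-survey}. (The recent survey \cite{brs} treats Miller's
asynchronous examples and Bridson's synchronous ones as two separate
families.) The idea of making a combing synchronous by reparameterizing it
is Bridson's \cite{mb-cmh}, and Proposition \ref{comb} carries it out in a
setting where the geometry takes place in a tree. We also keep two features
of \cite{mb-dec}: centralizers are used to locate a characteristic kernel,
and isomorphisms are built from Nielsen moves on a padded basis. The
description of Miller's groups by fibre products comes from Bogopolski,
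Martino and Ventura \cite{bmv}; Levitt \cite{levitt} used fibre products in
a related way for the isomorphism problem among $\mathbb Z^4$-by-free
groups.

\section{The Undecidable Input}

We quote two classical results. For the first see
\cite[Section IV.7]{LS}. For the second see \cite[Section IV.4]{LS} or
\cite[Section 3]{cfm-survey}; in the standard construction, the generating
set and the number of relators do not depend on the input.

\begin{theorem}[Novikov--Boone]\label{NB}
There is a finitely presented group with unsolvable word problem.
\end{theorem}

\begin{theorem}[Adian--Rabin]\label{AR}
There is a recursive sequence of finite presentations
$\P_n=\langle A\mid R_n\rangle$, all with the same number of relators, such
that no algorithm decides which of them present the trivial group.
\end{theorem}

\noindent{\em Notation.}
Throughout, $F$ is the free group on a finite set $A$. Given a finite
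presentation $\P=\langle A\mid R\rangle$, we write $N$ for the normal
closure of $R$ in $F$, and put
$$
Q=F/N,\qquad P=\{(u,v)\in F\times F\mid uN=vN\}.
$$
Let $S(\P)$ be the list of the elements $(a,a)$ with $a\in A$ and $(1,r)$
with $r\in R$. As Mihailova observed (see \cite[Section IV.4]{LS}), this
list generates $P$, because $(u,v)=(u,u)(1,u^{-1}v)$ and
$(1,wrw^{-1})=(w,w)(1,r)(w,w)^{-1}$.

Elements of free groups are identified with reduced words, and $|w|$ is the
length of $w$. The centralizer of $H$ in $G$ is written $Z_G(H)$.

\section{A Combing and Two Lemmas}

\begin{definition}
For a list $S=((u_1,v_1),\dots,(u_m,v_m))$ of elements of $F\times F$, let
$$
\G(S)=\langle A,t,x_1,\dots,x_m\mid
x_iax_i^{-1}=a,\ \ x_itx_i^{-1}=u_i^{-1}tv_i\rangle,
$$
where $a$ ranges over $A$ and $i$ over $1,\dots,m$.
\end{definition}

Thus $\G(S)=K\rtimes E$, where $K=F\ast\langle t\rangle$ and $E$ is free on
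the $x_i$. Define $\phi:E\to F\times F$ by $\phi(x_i)=(u_i,v_i)$. Every
$e\in E$ commutes with $F$, and
\begin{equation}\label{action}
ete^{-1}=u^{-1}tv,\qquad\text{where }\phi(e)=(u,v).
\end{equation}
Miller's groups are the groups $\G(S(\P))$.

\begin{prop}\label{comb}
$\G(S)$ is combable for every finite list $S$.
\end{prop}

\begin{proof}
Each $g\in\G(S)$ is uniquely a reduced word in $E$ followed by a reduced
word in $K$:
$$
g=e\cdot w_1t^{\e_1}\cdot w_2t^{\e_2}\cdots w_{n-1}t^{\e_{n-1}}\cdot w_n
\qquad(w_j\in F,\ \e_j=\pm1).
$$
Call the displayed factors {\em stages} $0,1,\dots,n$. Let $p_g$ be the path
from $1$ that reads this word, spending time $3^j$ on each edge of stage
$j$, and then stops. Let $\sigma_g$ be the word obtained by replacing each
letter $\ell$ of stage $j$ with the alternating word
$\ell\ell^{-1}\ell\cdots\ell$ of length $3^j$. At all times $\sigma_g$ and
$p_g$ lie on a common edge, so it suffices to bound
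$d(p_g(\tau),p_{gs}(\tau))$.

If $s\in A\cup\{t\}$, then one of the two normal forms is the other followed
by a single letter, and the distance is at most $1$.

Now let $s=x$ be one of the $x_i^{\pm1}$, write $\phi(x)=(u,v)$, and let
$c\ge1$ bound all the lengths $|u_i|,|v_i|$. By \eqref{action},
$t^{\e_j}x=x\,\beta_jt^{\e_j}\alpha_{j+1}^{-1}$, where
$(\beta_j,\alpha_{j+1})$ is $(u,v)$ if $\e_j=1$ and $(v,u)$ if $\e_j=-1$.
Setting $\alpha_1=\beta_n=1$, we get
$$
gx=(ex)\cdot w_1't^{\e_1}\cdots w_{n-1}'t^{\e_{n-1}}\cdot w_n',
\qquad w_j'=\alpha_j^{-1}w_j\beta_j\in F.
$$
This is the normal form of $gx$: if $\e_{j-1}=-\e_j$ then
$\alpha_j=\beta_j$ and $w_j\ne1$, so $w_j'\ne1$. The lengths of $w_j$ and
$w_j'$ differ by at most $2c$. For $j\ge1$, the vertices $h_j$ and $h_j'$ at
which $p_g$ and $p_{gx}$ begin stage $j$ satisfy $h_j'=h_jx\alpha_j$.

Fix a time $\tau$. If both paths have stopped, their distance is $1$.
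Otherwise, replacing $(g,x)$ by $(gx,x^{-1})$ if necessary, we may assume
that $p_g$ is crossing an edge of some stage $j$, and that $p_{gx}$ is in a
stage $\ge j$ or has stopped. If $j=0$ the distance is at most $2$, since
one of $e$ and $ex$ is the other followed by a single letter.

Suppose $j\ge1$. Then $p_g$ entered its current edge at a vertex $h_jy$,
with $y$ a prefix of $w_j$, at the time
$$
T=|e|+\sum_{i=1}^{j-1}3^i(|w_i|+1)+3^j|y|,\qquad 0\le\tau-T\le3^j.
$$
In the Cayley tree of $F$, the segment $[1,w_j]$ lies in the
$c$-neighbourhood of the segment $[\alpha_j,w_j\beta_j]$, because its
endpoints do. So $w_j'$ has a prefix $y'$ such that $\alpha_jy'$ is within
$c$ of $y$ in this tree. It follows that $|y|$ and $|y'|$ differ by at most
$2c$, and that $h_j'y'=h_j\alpha_jy'x$ is within $c+1$ of $h_jy$.

The path $p_{gx}$ is at $h_j'y'$ at the time $T'$ given by the same formula
with $ex,w_i',y'$ in place of $e,w_i,y$. Comparing terms,
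$$
|T-T'|\le1+2c(3+\dots+3^j)\le3c\cdot3^j.
$$
Hence $|\tau-T'|\le(3c+1)3^j$. At each of the times $\tau$ and $T'$, the
path $p_{gx}$ has completed all stages before the $j$th, so between these
times its speed is at most $3^{-j}$. Passing through $h_jy$ and $h_j'y'$, we
conclude that
\[
d(p_g(\tau),p_{gx}(\tau))\le1+(c+1)+(3c+1).\qedhere
\]
\end{proof}

The remaining two lemmas are needed only for Theorem \ref{thmB}. The first
will distinguish groups and the second will identify them.

\begin{definition}
For a group $G$, let $G^\flat$ be the quotient of $G$ by the subgroup
generated by the centralizers of its non-trivial normal subgroups.
\end{definition}

Each of these centralizers is normal, so the definition makes sense, and
$G^\flat$ depends only on the isomorphism type of $G$. In a free group of
any rank, the centralizer of a non-trivial element is cyclic and malnormal.
Consequently:
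\begin{itemize}
\item[$(\dagger)$] {\em A non-trivial normal subgroup of a non-abelian free
group has trivial centralizer.}
\end{itemize}

\begin{lemma}\label{flat}
Let $H$ be a normal subgroup of $G$ such that $H$ and $G/H$ are non-abelian
free groups and $Z_G(H)\ne1$. Then $G^\flat=G/HZ_G(H)$.
\end{lemma}

\begin{proof}
The non-trivial normal subgroups $H$ and $Z_G(H)$ centralize each other, so
both die in $G^\flat$. Conversely, let $C$ be the centralizer of a normal
subgroup $M\ne1$. If $C\cap H=1$, then $C\subset Z_G(H)$, as $C$ and $H$ are
normal. If $C\cap H\ne1$, then $(\dagger)$ in $H$ gives $M\cap H=1$. In that
case $M$ has non-trivial image in $G/H$, and $(\dagger)$ in $G/H$ gives
$C\subset H$.
\end{proof}

We write $(S,S')$ for the concatenation of two lists, and $\one$ for the
list of $m$ copies of the identity of $F\times F$. The next argument is the
device of Rapaport that is used in \cite[Section 2]{mb-dec}.

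\begin{lemma}\label{nielsen}
If two lists $S$ and $S'$ of length $m$ generate the same subgroup of
$F\times F$, then $\G(S,\one)\cong\G(S',\one)$.
\end{lemma}

\begin{proof}
Consider $\G(S,S')=K\rtimes E$. For $i=1,\dots,m$ choose
$e_i\in\langle x_1,\dots,x_m\rangle$ with $\phi(e_i)=\phi(x_{m+i})$.
Replacing each $x_{m+i}$ by $x_{m+i}e_i^{-1}$ gives a basis of $E$ that
$\phi$ sends to $(S,\one)$. Thus $\G(S,S')\cong\G(S,\one)$. By symmetry,
$\G(S,S')\cong\G(S',S)\cong\G(S',\one)$.
\end{proof}

\section{Undecidability of Conjugacy}

The following criterion is a special case of Miller's
\cite[Lemma III.A.4]{cfm-thesis}; see also \cite{gillis}.

\begin{prop}\label{conj}
Let $\P$ be a finite presentation of $Q$ and let $w\in F$. Then $t$ is
conjugate to $tw$ in $\G(S(\P))$ if and only if $w=1$ in $Q$.
\end{prop}

\begin{proof}
If $w=1$ in $Q$, then $(1,w)\in P=\phi(E)$, so \eqref{action} provides
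$e\in E$ with $ete^{-1}=tw$. Conversely, since $u_i=v_i$ in $Q$ for every
$i$, the map $F\to Q$ extends to a homomorphism $\G(S(\P))\to Q$ that kills
$t$ and the $x_i$. If $tw$ is conjugate to $t$, this homomorphism kills
$tw$, and hence $w$.
\end{proof}

\subsection*{The Proof of Theorem \ref{thmA}}
Let $\P$ be a finite presentation of a group with unsolvable word problem
(Theorem \ref{NB}). The group $\G(S(\P))$ is combable by Proposition
\ref{comb}, and its conjugacy problem is unsolvable by Proposition
\ref{conj}. \qed

\begin{example}
Starting, as in \cite{bmv}, from a presentation with $2$ generators, $12$
relators and unsolvable word problem, one obtains a combable group
$F_3\rtimes F_{14}$ with unsolvable conjugacy problem.
\end{example}

\section{Undecidability of Isomorphism}

It remains to recover $Q$ from the abstract group built out of its
presentation.

\begin{theorem}\label{recover}
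Let $\P=\langle A\mid R\rangle$ be a finite presentation of $Q$ with
$|A|\ge2$ and $N\ne1$, and let $\G=\G(S(\P),\one)$. Then
$(\G^\flat)^\flat\cong Q$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{flat} twice.

\smallskip
\noindent{\em Step 1: $\G^\flat\cong P$.}
Both $K$ and $\G/K\cong E$ are non-abelian and free. Suppose that $ez$
centralizes $K$, where $e\in E$ and $z\in K$. Since $e$ commutes with $F$,
so does $z$. As $F$ is a non-abelian subgroup of the free group $K$, this
forces $z=1$. Now \eqref{action} shows that $Z_\G(K)=\ker\phi$, which is
non-trivial because of the entries $\one$. So Lemma \ref{flat} gives
$\G^\flat\cong E/\ker\phi\cong P$.

\smallskip
\noindent{\em Step 2: $P^\flat\cong Q$.}
The first projection maps $P$ onto $F$ with kernel $1\times N$. By
$(\dagger)$, the free group $N$ is non-abelian and
$$
Z_P(1\times N)=P\cap(F\times1)=N\times1\ne1.
$$
So Lemma \ref{flat} gives $P^\flat=P/(N\times N)\cong Q$.
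\end{proof}

\subsection*{The Proof of Theorem \ref{thmB}}
Take the presentations $\P_n$ of Theorem \ref{AR}, and let $Q_n$ be the
groups that they define. Some $Q_n$ is trivial, and after interchanging two
terms we may suppose that $Q_1$ is. Add to every $\P_n$ two new generators
and two relators that kill them, so that Theorem \ref{recover} applies. The
lists $S(\P_n)$ have a common length $m$. Hence the defining presentations
of the groups
$$
\G_n=\G(S(\P_n),\one)
$$
form a recursive sequence with a fixed generating set and a fixed number of
relators. Each $\G_n$ is combable by Proposition \ref{comb}.

If $Q_n=1$, then $S(\P_n)$ and $S(\P_1)$ both generate $F\times F$, so
$\G_n\cong\G_1$ by Lemma \ref{nielsen}. Conversely, if $\G_n\cong\G_1$, then
$Q_n\cong Q_1=1$ by Theorem \ref{recover}. Thus $\G_n\cong\G_1$ exactly when
$Q_n$ is trivial, and no algorithm decides this. \qed

\begin{remark}
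Being free-by-free, all of these groups are torsion-free and have
cohomological dimension at most $2$. In particular, the groups with property
(T) that are used in \cite{mb-dec} to obtain a torsion-free version of
Theorem \ref{thmB} are not needed.
\end{remark}

\begin{remark}
The words $\sigma_g$ can be exponentially long. The combings of
\cite{mb-cmh} come with further information about their length and
formal-language complexity. That information is not part of Theorems
\ref{thmA} and \ref{thmB}, and we do not reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bgss} G.~Baumslag, S.M.~Gersten, M.~Shapiro and H.~Short,
{\em Automatic groups and amalgams}, J. Pure Appl. Algebra {\bf 76} (1991),
229--316.

\bibitem{bmv} O.~Bogopolski, A.~Martino and E.~Ventura, {\em Orbit
decidability and the conjugacy problem for some extensions of groups},
Trans. Amer. Math. Soc. {\bf 362} (2010), 2003--2036.

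\bibitem{mb-dec} M.R.~Bridson, {\em The conjugacy and isomorphism problems
for combable groups}, Math. Ann. {\bf 327} (2003), 305--314;
arXiv:math/0203109.

\bibitem{mb-cmh} M.R.~Bridson, {\em Combings of groups and the grammar of
reparameterization}, Comment. Math. Helv. {\bf 78} (2003), 752--771.

\bibitem{brs} M.R.~Bridson, T.R.~Riley and A.W.~Sale, {\em Conjugator length
in finitely presented groups}, arXiv:2607.20401.

\bibitem{ep+} D.B.A.~Epstein, J.W.~Cannon, D.F.~Holt, S.V.F.~Levy,
M.S.~Paterson and W.P.~Thurston, {\em Word Processing in Groups}, Jones and
Bartlett, 1992.

\bibitem{gillis} C.~Gillis, {\em Conjugacy in Miller's groups},
arXiv:2401.08869.

\bibitem{levitt} G.~Levitt, {\em Unsolvability of the isomorphism problem
for [free abelian]-by-free groups}, arXiv:0810.0935.

\bibitem{LS} R.C.~Lyndon and P.E.~Schupp, {\em Combinatorial Group Theory},
Springer, 1977.

\bibitem{cfm-thesis} C.F.~Miller III, {\em On Group-Theoretic Decision
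Problems and Their Classification}, Ann. of Math. Studies {\bf 68},
Princeton University Press, 1971.

\bibitem{cfm-survey} C.F.~Miller III, {\em Decision problems for groups:
survey and reflections}, in Algorithms and Classification in Combinatorial
Group Theory, MSRI Publ. {\bf 23}, Springer, 1992, 1--59.

\end{thebibliography}

\end{document}
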